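\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\allowdisplaybreaks[4]

\title[Local statistics of a random Toeplitz matrix]{On the local
eigenvalue statistics of a non-Hermitian random Toeplitz matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_n$ be an $n\times n$ Toeplitz matrix with independent complex
diagonals and no symmetry. For a class of entries with an arbitrarily
small Gaussian component, we show that outside a disc of radius
$r_0\sqrt n$ the eigenvalues of $T_n$ converge locally to a planar
Poisson process. This region contains a positive proportion of the
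spectrum, and neither $r_0$ nor the intensity depends on the law of the
entries. The corresponding eigenvectors are localized in frequency, and
the eigenvalues have condition numbers of constant order.
\end{abstract}

\maketitle

\section{Introduction and results}\label{S:intro}

Given independent complex random variables $X_j$, $j\in\Z$, write
$T_n=\big[X_{j-k}\big]_{1\le j,k\le n}$ for the Toeplitz matrix
\[
T_n=\begin{bmatrix}
X_0 & X_{-1} & \cdots & X_{1-n}\\
X_1 & X_0 & \ddots & \vdots\\
\vdots & \ddots & \ddots & X_{-1}\\
X_{n-1} & \cdots & X_1 & X_0
\end{bmatrix}.
\]
The study of such matrices began with the real symmetric case, proposed
by Bai \cite{Bai}. There the limiting spectral measure was found by
Bryc, Dembo, and Jiang \cite{BDJ} and by Hammond and Miller \cite{HM}.
Meckes \cite{Meckes} showed, with or without symmetry, that $\|T_n\|$ has
order $\sqrt{n\log n}$. Adamczak \cite{Adamczak} weakened the
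hypotheses, and Sen and Vir\'ag \cite{SV} found the constant in the
symmetric case.

Much less is known on the scale of individual eigenvalues. Hammond and
Miller observed spacings which appeared to be Poisson. Sen and Vir\'ag
conjectured Poisson statistics, and also that the eigenvectors are
localized in the Fourier basis. Later numerical work of Bogomolny and
Giraud \cite{Bogomolny,BG} indicates that Hermitian Toeplitz matrices
instead have intermediate statistics and fractal eigenvectors. Without
symmetry the $*$-moments are known to converge (see \cite{BV}), but they
do not control the eigenvalues. We know of no published limit theorem for
local statistics in the bulk of any of these ensembles.

This paper proves localization and Poisson statistics for the matrix
without symmetry, in the part of the bulk which lies outside a disc about
the origin. The results do not reach the inside of that disc, or real or
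discrete entries; see Section \ref{S:remarks}.

\medskip

Fix $0<\sigma\le1$ and $B<\infty$. A real random variable $\xi$ will be
called \emph{admissible} if
\[
\xi=Y+\sigma G,\qquad \E\xi=0,\quad \E\xi^2=1,\quad \E\xi^3=0,
\]
where $|Y|\le B$ and $G$ is standard normal and independent of $Y$.
Throughout,
\[
X_j=(\xi_j+i\xi_j')/\sqrt2,
\]
where all the $\xi_j$ and $\xi_j'$ are independent and admissible. They
need not be identically distributed. The \emph{Gaussian case} is
$\sigma=1$. Laws with a Gaussian component were also the first for which
bulk universality of Wigner matrices was proved \cite{Johansson}.

Set $N=2n$ and $I=\{0,\dotsc,N-1\}$. For $v\in\C^n$ define
\[
\hat v_k=\frac1{\sqrt N}\sum_{j=1}^n v_j\,
e^{-2\pi i k(j-\frac{n+1}2)/N},\qquad k\in I,
\]
so that $\|\hat v\|_2=\|v\|_2$. Let
$\br{m}=1+\operatorname{dist}(m,N\Z)$. The eigenvalues of $T_n$ are
almost surely simple. For an eigenvalue $\lambda$, let $v(\lambda)$ be a
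unit eigenvector, and let $\kappa(\lambda)\ge1$ be the \emph{condition
number}, that is, the norm of the spectral projection.

\begin{thm}\label{T:local}
For every $0<\gamma<1$ there is an $r_\gamma>0$, depending only on
$\gamma$, with the following property. For $n\ge n_0$ and every Borel
set $\Omega\subset\{\lambda\in\C:|\lambda|\ge r_\gamma\sqrt n\}$,
\[
\E\sum_{\lambda\in\Omega}\kappa(\lambda)^2
\sum_{k,l\in I}\br{k-l}^\gamma\,|\hat v_k(\lambda)|^2|\hat v_l(\lambda)|^2
\le C\operatorname{area}(\Omega),
\]
where the outer sum is over eigenvalues of $T_n$. The constants $n_0$ and
$C$ depend only on $\gamma$, $\sigma$, and $B$.
\end{thm}

Since the inner sum is at least $1$, the mean density of eigenvalues is
bounded at all scales, and the condition numbers are bounded in mean
square. For a Ginibre matrix, by contrast, $\kappa$ is typically of
order $\sqrt n$ \cite{BD}. Since $\kappa\ge1$, a typical eigenvector has
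nearly all of its mass on a bounded number of neighboring frequencies.

\begin{thm}\label{T:Poisson}
There are an absolute constant $r_0$ and a continuous function
$\rho:(r_0,\infty)\to(0,\infty)$, independent of the laws of the $X_j$,
with the following property. If $w_n/\sqrt n\to w\in\C$ and $|w|>r_0$,
then the point process of eigenvalues of $T_n-w_n$ converges in
distribution to the homogeneous Poisson process on $\C$ with intensity
$\rho(|w|)$. The mean measures also converge vaguely.
\end{thm}

A formula for $\rho$ is given in \eqref{E:rho} below. By Theorems
\ref{T:local} and \ref{T:Poisson}, the expected number of eigenvalues in
$\{a\sqrt n<|\lambda|<b\sqrt n\}$ is asymptotic to
$2\pi n\int_a^b\rho(r)\,r\,dr$ whenever $r_0<a<b<\infty$. So the theorems
concern a positive proportion of the spectrum, not only its edge.

The method also controls the spectral norm of the inverse.

\begin{thm}\label{T:inverse}
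For every $\eps>0$ there is an $r$, depending only on $\eps$, such that
\[
\E\big\|(T_n-w)^{-1}\big\|\le Cn^\eps
\]
for all $|w|\ge r\sqrt n$ and $n\ge n_0$. Here $C$ and $n_0$ depend only
on $\eps$, $\sigma$, and $B$.
\end{thm}

By Theorem \ref{T:Poisson}, the left side does not tend to $0$ when
$w/\sqrt n$ is fixed, so the bound is optimal up to the factor $n^\eps$.

\medskip

In the Fourier basis $T_n$ becomes a random potential compressed by a
sine kernel, as in \cite{SV}. The kernel decays like $1/|k-l|$ and is not
summable. This is beyond the fractional moment method of Aizenman and
Molchanov \cite{AM}, which uses moments of order $s<1$ (see \cite{JS} for
recent results on summable kernels). For a complex potential, however,
the resolvent has moments of every order $s<2$, and for $s>1$ summability
can be replaced by M.\ Riesz's theorem on the Hilbert transform. That
complex potentials favor localization with long range kernels was
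predicted by De Tomasi and Khaymovich \cite{DK}. The passage from
resolvents to eigenvectors adapts the spectral averaging of Simon and
Wolff \cite{SW}, in the form of a Kac--Rice formula (cf.\
\cite{Fyodorov}). Poisson statistics were derived from localization by
Minami \cite{Minami} for the Anderson model, and by Han \cite{Han} for
Gaussian non-Hermitian block band matrices.

For non-Gaussian entries the values of the potential are dependent. We
show that the resolvent cannot detect this dependence, because it uses
only polylogarithmically many bits of information about each interval of
frequencies. This rests on the low rank structure behind fast Toeplitz
solvers \cite{CGSXZ}, and on a rectangle argument of the kind used in
communication complexity (cf.\ \cite{GRT}).

The three theorems are proved in Section \ref{S:proofs}. Section
\ref{S:remarks} describes an extension and what remains open.

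\bigskip
\section{Proofs}\label{S:proofs}

Let $U:\C^n\to\C^I$ be the isometry $v\mapsto\hat v$, and let $D$ be the
diagonal matrix with entries
\[
d_m=\frac1{\sqrt N}\sum_{-n<j\le n}X_je^{-2\pi ijm/N},\qquad m\in I.
\]
Fourier inversion gives $A:=T_n/\sqrt N=U^*DU$. The orthogonal projection
$P=UU^*$ is real and symmetric, with
\begin{equation}\label{E:P}
P_{ml}=\frac{\sin(\pi(m-l)/2)}{N\sin(\pi(m-l)/N)},\qquad P_{ll}=\frac12 .
\end{equation}
The letter $\zeta$ denotes a standard complex Gaussian variable, with
density $g(a)=\pi^{-1}e^{-|a|^2}$. We write $g_\sigma$ for the density of
$\sigma\zeta$. Since the Fourier transform is unitary,
\[
d_m=\mu_m+\sigma\zeta_m,
\]
where the $\mu_m$ are functions of the bounded parts of the entries, and
the $\zeta_m$ are independent copies of $\zeta$, independent of the
$\mu_m$.

For $z\ne0$ put
\[
R=R(z)=(z-PD)^{-1}P=U(z-A)^{-1}U^*.
\]
This matrix is complex symmetric. If $d_l$ is replaced by $d_l+\delta$,
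then $\det(z-A)$ is multiplied by $1-\delta R_{ll}$, and $R$ becomes
\begin{equation}\label{E:rank-one}
R+\frac{\delta}{1-\delta R_{ll}}\,Re_le_l^\T R .
\end{equation}
For fixed $z$, almost surely $R$ exists and $R_{ll}\neq0$, since both
statements hold at $D=0$. By \eqref{E:rank-one}, the quantities
$a_l=d_l+1/R_{ll}$ and $\psi^l=Re_l/R_{ll}$ do not depend on $d_l$, and
\begin{equation}\label{E:cavity}
Re_l=\frac{\psi^l}{a_l-d_l}.
\end{equation}

\begin{lemma}\label{L:apriori}
For $1\le q<2$, $z\neq0$, and $k,l\in I$, we have
$\E|R_{kl}|^q\le C(q,\sigma)$. The same holds for
$(z-\tilde PD)^{-1}\tilde P$, where $\tilde P$ is any real symmetric
matrix with diagonal entries $1/2$.
\end{lemma}

\begin{proof}
For $k=l$, integrate $|a_l-d_l|^{-q}$ over $\zeta_l$. In general,
resample $\zeta_k$. This changes $d_k$ by a complex Gaussian $\delta$,
and changes $R$ to a matrix $R'$ with the same law. By
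\eqref{E:rank-one},
\[
|R_{kl}|^2=|R'_{ll}-R_{ll}|\,|\delta^{-1}-R_{kk}|.
\]
Now apply the Cauchy--Schwarz inequality. The argument is the same for
$\tilde P$.
\end{proof}

Fix $0<\gamma<1$ and $1+\gamma<s<2$. For $k\in I$ define the norm
\[
\|x\|_{[k]}=\Big(\sum_{l\in I}\br{l-k}^\gamma|x_l|^s\Big)^{1/s}\ge\|x\|_2 .
\]
The next estimate is a standard weighted form of M.\ Riesz's theorem
\cite{Riesz}. The weight is inserted as in \cite{Stein}.

\begin{prop}\label{P:Riesz}
There is a $C_1=C_1(s,\gamma)$ such that
$\|Px\|_{[k]}\le C_1\|x\|_{[k]}$ for all $n$, $k$, and $x$.
\end{prop}

\begin{proof}
Riesz's theorem states that convolution with $m^{-1}\mathbf 1_{m\neq0}$
is bounded on $\ell^s(\Z)$ for $1<s<\infty$. Hence so is convolution with
$S(m)=\sin(\pi m/2)/(\pi m)$. The partial fraction expansion of $1/\sin$
gives
\[
P_{ml}=S(m-l)-(-1)^n\big[S(m-l-N)+S(m-l+N)\big]+O(1/N),
\]
so $P$ is bounded on $\ell^s$ uniformly in $n$.

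Put $\beta=\gamma/s<1-1/s$, $a=\br{m-k}$, and $b=\br{l-k}$. Conjugating
$P$ by the weight changes $P_{ml}$ by $((a/b)^\beta-1)P_{ml}$. Since
$|P_{ml}|\le\br{m-l}^{-1}$ and $|a-b|\le\br{m-l}$, this change is at
most $a^{\beta-1}b^{-\beta}$ in modulus when $b\le a$, and at most $1/b$
when $b>a$. Each value of $a$ or $b$ occurs at most twice, so both
kernels are bounded on $\ell^s$ by Hardy's inequalities.
\end{proof}

We combine this with the following decoupling inequality.

\begin{prop}\label{P:decouple}
There is a $C_2=C_2(s)$ such that for $n\ge n_0(s,\sigma,B)$, $|z|\ge1$,
and $k,l\in I$,
\[
\E|d_lR_{lk}|^s\le C_2^s\,\E|R_{lk}|^s+n^{-5}.
\]
In the Gaussian case this holds for all $n$, without the term $n^{-5}$.
\end{prop}

\begin{proof}[Proof in the Gaussian case]
By \eqref{E:cavity} and symmetry, $|R_{lk}|^s=W\,\Theta(a_l,d_l)^s$,
where
\begin{equation}\label{E:W}
W=\frac{|\psi^l_k|^s}{(1+|a_l|)^s}
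=\frac{|R_{lk}|^s}{(|R_{ll}|+|1+d_lR_{ll}|)^s},
\qquad \Theta(a,d)=\frac{1+|a|}{|a-d|}.
\end{equation}
We set $\Theta(\infty,d)=1$. Since
\begin{equation}\label{E:Theta}
\frac1{1+|d|}\le\Theta(a,d)\le1+\frac{1+|d|}{|a-d|}
\end{equation}
and $s<2$, we have
\[
c_1:=\inf_a\E\,\Theta(a,\zeta)^s>0,\qquad
c_2:=\sup_a\E\big[|\zeta|^s\Theta(a,\zeta)^s\big]<\infty .
\]
In the Gaussian case $d_l$ is independent of $(W,a_l)$, so the claim holds
with $C_2^s=(c_2+1)/c_1$.
\end{proof}

The general case, with the same $C_2$, is proved at the end of this
section. Let $r_*=\max\{1,2C_1C_2\}$.

\begin{prop}\label{P:FM}
For $|z|\ge r_*$, $n\ge n_0$, and $k\in I$,
\[
\E\|Re_k\|_{[k]}^s\le(4C_1/|z|)^s,\qquad \E\|DRe_k\|_{[k]}^s\le3^s .
\]
In the Gaussian case this holds for all $n$, and the second bound improves
to $(4C_1C_2/|z|)^s$.
\end{prop}

\begin{proof}
The vector $x=Re_k$ satisfies $zx=P(e_k+Dx)$. Let
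$m=(\E\|x\|_{[k]}^s)^{1/s}$, which is finite by Lemma \ref{L:apriori}.
Summing Proposition \ref{P:decouple} over $l$ gives
\[
(\E\|Dx\|_{[k]}^s)^{1/s}\le C_2m+1,
\]
and the $1$ may be omitted in the Gaussian case. Proposition
\ref{P:Riesz} now gives $|z|m\le C_1(2+C_2m)$. Thus $m\le4C_1/|z|$.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{T:local}]
Let $\lambda$ be an eigenvalue of $A$, and let $u=\hat v$ be the transform
of a unit eigenvector. Since $PDP$ is symmetric, $u^\T$ is a left
eigenvector. Hence $\kappa=1/|u^\T u|$, and
\[
\alpha_k(\lambda):=\frac{\partial\lambda}{\partial d_k}
=\frac{u_k^2}{u^\T u},\qquad |\alpha_k|=\kappa|u_k|^2 .
\]

Condition on the $\mu_m$ and on $d_m$ for $m\ne k$. The determinant
$\det(z-A)$ is affine in $d_k$, and $a_k(z)$ is the value of $d_k$ at
which it vanishes. Thus $a_k$ is a nonconstant rational function of $z$.
Almost surely, the eigenvalues with $\alpha_k\ne0$ are exactly the
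solutions of $a_k(\lambda)=d_k$. At such a solution
$a_k'(\lambda)=1/\alpha_k$ and $\psi^k(\lambda)=u/u_k$. The area formula
therefore gives, for measurable $\Phi\ge0$,
\begin{equation}\label{E:KR}
\E\sum_\lambda|\alpha_k(\lambda)|^2\Phi(\lambda,d)
=\int_\C\E\big[g_\sigma(a_k(z)-\mu_k)\,\Phi(z,d^{k,z})\big]\,d^2z .
\end{equation}
Here $d^{k,z}$ is $d$ with $d_k$ replaced by $a_k(z)$.

For all $a,\mu\in\C$,
\[
\E|a-\mu-\sigma\zeta|^{-s}\ge c(1+|a-\mu|)^{-s}\ge c'g_\sigma(a-\mu),
\]
with $c'=c'(\sigma)>0$. So by \eqref{E:cavity} and Proposition
\ref{P:FM}, for $|z|\ge r_*$,
\[
\E\big[g_\sigma(a_k-\mu_k)\|\psi^k\|_{[k]}^s\big]
\le C\,\E\|Re_k\|_{[k]}^s\le C' .
\]
Let $r_\gamma=\sqrt2\,r_*$ and $\Omega'=\Omega/\sqrt N$. Apply
\eqref{E:KR} with $\Phi=\mathbf 1_{\Omega'}(z)\|\psi^k(z)\|_{[k]}^s$ and
sum over $k$. Since $|\psi^k_l|^2=|\alpha_l/\alpha_k|$,
\[
\E\sum_{\lambda\in\Omega'}\sum_{k,l}\br{k-l}^\gamma
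|\alpha_k|^{2-s/2}|\alpha_l|^{s/2}
\le C'N\operatorname{area}(\Omega')=C'\operatorname{area}(\Omega).
\]
Symmetrize in $k$ and $l$ and apply the arithmetic-geometric mean
inequality. This replaces $|\alpha_k|^{2-s/2}|\alpha_l|^{s/2}$ by
$|\alpha_k||\alpha_l|=\kappa^2|u_k|^2|u_l|^2$, as required.
\end{proof}

\medskip

For Theorem \ref{T:Poisson} we take $\gamma=1/4$ and $s=3/2$. We first
show that the columns of $R$ depend only locally on the potential.

Let $P^{(L)}$ be given by \eqref{E:P} with $n=L$, on the indices
$-L<m,l\le L$, and extend it by zero to $\ell^2(\Z)$. As $L\to\infty$
these projections converge entrywise to $[S(m-l)]$. For a sequence
$d=(d_m)_{m\in\Z}$ put
\[
x^{(L)}(z;d)=(z-P^{(L)}D)^{-1}P^{(L)}e_0 .
\]
Extend our potential periodically, and let $(\theta^kd)_m=d_{k+m}$. After
shifting indices by $k$, the vector $R(z)e_k$ equals
$x^{(n)}(z;\theta^kd)$, up to deterministic signs of coordinates other
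than the $0$th. These signs will play no role.

The real and imaginary parts of the $d_m$ are uncorrelated and have
variance $1/2$. By the Lindeberg theorem, any fixed number of them with
distinct indices in $I$ are asymptotically independent and Gaussian,
uniformly in the indices. The same is true jointly with the $\zeta_m$.

\begin{lemma}\label{L:locality}
Suppose $z_n\to z$ and $|z_n|\ge r_*$. Then
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\max_{k}\
\E\Big[\big\|x^{(n)}(z_n;\theta^kd)-x^{(L)}(z;\theta^kd)\big\|_2\wedge1\Big]=0 .
\]
If instead $d$ is an i.i.d.\ sequence of copies of $\zeta$, then
$x^{(L)}(z;d)$ converges in probability in $\ell^2(\Z)$ to a limit
$x^\infty(z)$, which is continuous in probability on $\{|z|\ge r_*\}$.
\end{lemma}

\begin{proof}
Fix $l\in\Z$. With the potential $\theta^kd$, let $x=x^{(n)}(z_n)$ and
$x'=(z-P^{(L)}D)^{-1}P^{(L)}e_l$. Put $y=e_0+Dx$ and $y'=e_l+Dx'$, so
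that $z_nx=P^{(n)}y$ and $zx'=P^{(L)}y'$. By symmetry
$x'_0=x^{(L)}_l(z)$, and therefore
\begin{equation}\label{E:pairing}
x_l-x_l^{(L)}(z)=y'^\T x-y^\T x'
=y'^\T\big(z_n^{-1}P^{(n)}-z^{-1}P^{(L)}\big)y .
\end{equation}
Proposition \ref{P:FM} bounds $\sum_m(1+|m|)^\gamma|x_m|^s$ in
probability, and likewise with $y$ in place of $x$. For fixed $L$, the
vectors $x^{(L)}(z)$ and $y'$ converge in distribution as $n\to\infty$ to
their Gaussian counterparts. These satisfy the same bounds, uniformly in
$L$. Thus in the iterated limit all four vectors are tight in the norm
topology of $\ell^2(\Z)$. The matrix in \eqref{E:pairing} is bounded in
norm and tends to $0$ entrywise. So \eqref{E:pairing} tends to $0$ in
probability for each $l$, and tightness gives the first claim.

For an i.i.d.\ Gaussian sequence the same argument shows that
$x^{(L)}(z)$ is Cauchy in probability, and that
$x^{(n)}(z_n)\to x^\infty(z)$ whenever $z_n\to z$. A diagonal argument
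gives continuity.
\end{proof}

For nonzero $x\in\ell^2$ let $J(x)=|x^\T x|^2/\|x\|_4^4$. The intensity
in Theorem \ref{T:Poisson} is defined in terms of the i.i.d.\ Gaussian
sequence by
\begin{equation}\label{E:rho}
\rho(\sqrt2\,|z|)=\E\big[g(d_0+1/x_0)\,J(x)\big],\qquad x=x^\infty(z),
\end{equation}
where the integrand is $0$ if $x_0=0$. The right side depends only on
$|z|$, as one sees by rotating $z$ and all the $d_m$ together. Let
$\rho_M(z)$ be the same expectation with $J\wedge M$ in place of $J$. Its
integrand is a bounded continuous function of $(d_0,x)$, so $\rho_M$ is
continuous.

\begin{proof}[Proof of Theorem \ref{T:Poisson}]
We first choose $r_0\ge\sqrt2\,r_*$ so that $\rho>0$. In the Gaussian
case, Proposition \ref{P:FM} gives
\[
\E\|zx^{(L)}(z)-P^{(L)}e_0\|_2\le4C_1C_2/|z|.
\]
The vector $b=P^{(L)}e_0$ has $b_0=b^\T b=1/2$. So for $|z|$ larger than
an absolute constant, $x=x^\infty(z)$ satisfies $x_0\ne0$ and
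$x^\T x\ne0$ with positive probability.

Let $\Xi$ be the point process of eigenvalues of $T_n-w_n$. Put
$z_t=(w_n+t)/\sqrt N$ for $t\in\C$, and $z=w/\sqrt2$. Let $\varphi$ and
$f$ be nonnegative continuous functions of compact support. We will prove
the approximate Mecke equation
\begin{equation}\label{E:Mecke}
\E\big[\Xi(\varphi)e^{-\Xi(f)}\big]
=\rho(|w|)\int\varphi e^{-f}\,d^2t\ \cdot\ \E e^{-\Xi(f)}+o(1).
\end{equation}

\emph{Truncation.} For a unit eigenvector $u$ we have
$J(u)\sum_k|\alpha_k|^2=1$ and $\|u\|_4^4\le1/J(u)$. By the
Cauchy--Schwarz inequality,
\[
\sum_{\br{k-l}\le r}|u_k|^2|u_l|^2\le2r/J(u).
\]
Taking $r=J(u)/4$ shows that the inner sum in Theorem \ref{T:local} is at
least $cJ(u)^\gamma$. Hence the expected number of points of $\Xi$ in the
support of $\varphi$ with $J(u)>M$ is $O(M^{-\gamma})$.

Insert the factor $J(u)\sum_k|\alpha_k|^2$ into the sum $\Xi(\varphi)$,
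replace $J$ by $J\wedge M$, and apply \eqref{E:KR}. This yields
\begin{equation}\label{E:Palm}
\E\big[\Xi(\varphi)e^{-\Xi(f)}\big]
=\int\varphi(t)\,\frac1N\sum_k\E\big[H_{k,t}\,e^{-\Xi^{k,t}(f)}\big]\,d^2t
+O(M^{-\gamma}).
\end{equation}
Here $\Xi^{k,t}$ is the point process for the potential $d^{k,z_t}$, and
\[
H_{k,t}=g_\sigma\big(\sigma\zeta_k+1/x_k\big)\,(J(x)\wedge M),
\qquad x=R(z_t)e_k .
\]

\emph{A law of large numbers.} The variable $H_{k,t}$ is a bounded
continuous function of $(\zeta_k,x)\in\C\times\ell^2$. By Lemma
\ref{L:locality}, $x$ may be replaced by $x^{(L)}(z;\theta^kd)$, with a
mean error which vanishes as $n\to\infty$ and then $L\to\infty$. After
this replacement, terms with $\br{k-k'}>2L+1$ are asymptotically
independent, and each has asymptotically its Gaussian law.

In that law $a=d_0+1/x^{(L)}_0$ and $J(x^{(L)})$ are independent of
$\mu_0$, and $\mu_0$ is distributed as $\sqrt{1-\sigma^2}\,\zeta$.
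Averaging $g_\sigma(a-\mu_0)$ over $\mu_0$ gives $g(a)$. By Chebyshev's
inequality, for each $t$,
\begin{equation}\label{E:LLN}
\frac1N\sum_kH_{k,t}\longrightarrow\rho_M(z)\quad\text{in }L^1 .
\end{equation}
With $f=0$, \eqref{E:Palm} and \eqref{E:LLN} show that
$|\rho_M-\rho_{M'}|\le CM^{-\gamma}$ for $M'>M$, uniformly in $z$. So
$\rho_M(z)\to\rho(|w|)$ as $M\to\infty$, and $\rho$ is finite and
continuous.

\emph{Inserting one eigenvalue.} Fix $t$ and $\eps>0$, and let $k=k_n$ be
arbitrary. We claim that on the event $H_{k,t}\ge\eps$,
\begin{equation}\label{E:insert}
\Xi^{k,t}(f)-\Xi(f)-f(t)\longrightarrow0\quad\text{in probability.}
\end{equation}
Write $x(t')=R(z_{t'})e_k$. Changing $d_k$ to $a_k(z_t)$ multiplies
$\det(z_{t'}-A)$ by
\[
1-\frac{R_{kk}(z_{t'})}{R_{kk}(z_t)}
=(z_{t'}-z_t)\,\frac{x(t')^\T x(t)}{x_k(t)},
\]
by the resolvent identity. Thus the zeros minus the poles of
\[
q(t')=\frac{x(t')^\T x(t)}{x(t)^\T x(t)}
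\]
form the measure $\Xi^{k,t}-\delta_t-\Xi$.

On our event $J(x(t))\ge c$ and $1/|x_k(t)|\le C+|\zeta_k|$. Hence
$\|x(t)\|_2/|x(t)^\T x(t)|$ is bounded in probability there. By Lemma
\ref{L:locality} and the $s$th moment bound of Proposition \ref{P:FM},
$\E\|x(t')-x(t)\|_2\to0$ for each $t'$, boundedly on compact sets.
Therefore $\|q-1\|_{L^1(\mathbb D)}\to0$ in probability on our event,
where $\mathbb D$ is an open disc containing $t$ and the support of $f$.

Let $p$ be the monic polynomial whose zeros are the points of $\Xi$ in
$\mathbb D$. Its degree is tight by Theorem \ref{T:local}. The function
$pq$ is holomorphic in $\mathbb D$, and its zeros are the points of
$\Xi^{k,t}-\delta_t$. Also $pq-p\to0$ in $L^1(\mathbb D)$, hence locally
uniformly, in probability. Monic polynomials of bounded degree with zeros
in $\overline{\mathbb D}$ form a compact family, so Hurwitz's theorem
gives \eqref{E:insert}.

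\emph{Conclusion.} Substitute \eqref{E:insert} and \eqref{E:LLN} into
\eqref{E:Palm}, use dominated convergence in $t$, and let $M\to\infty$.
This proves \eqref{E:Mecke}. The case $f=0$ is the convergence of the
mean measures. In general, let
$\mathcal L_n(\theta)=\E e^{-\theta\Xi(\varphi)}$. Taking
$f=\theta\varphi$ in \eqref{E:Mecke} gives
\[
\mathcal L_n'(\theta)=-\rho(|w|)\int\varphi e^{-\theta\varphi}\,d^2t\cdot
\mathcal L_n(\theta)+o(1),
\]
with the error bounded on $0\le\theta\le1$. Integrating, we obtain
\[
\mathcal L_n(1)\to\exp\Big(-\rho(|w|)\int(1-e^{-\varphi})\,d^2t\Big),
\]
which is the Laplace functional of the Poisson process.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inverse}]
Choose $s\in(1,2)$ with $1/s-1/2\le\eps$, and any $0<\gamma<s-1$. With
$z=w/\sqrt N$ we have $\|(T_n-w)^{-1}\|=\|R(z)\|/\sqrt N$. By Proposition
\ref{P:FM},
\[
\E\|R\|^s\le\E\sum_{k,l}|R_{lk}|^s\le CN
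\]
for $|z|\ge r_*$, and the result follows.
\end{proof}

\medskip

It remains to prove Proposition \ref{P:decouple} for general entries. We
use Gaussian hypercontractivity \cite[Theorem 5.10]{Janson}.

\begin{prop}\label{P:hyper}
If $Z$ is a polynomial of degree $\ell$ in jointly Gaussian variables,
then $\|Z\|_{L^q}\le(q-1)^{\ell/2}\|Z\|_{L^2}$ for all $q\ge2$.
\end{prop}

The next lemma says that $d_l$ is still asymptotically Gaussian, and
independent of $a_l$, after the probability measure is reweighted by the
variable $W$ of \eqref{E:W}.

\begin{lemma}\label{L:Stein}
Let $\chi$ be a Lipschitz function on the Riemann sphere and $p$ a
polynomial on $\C=\R^2$. Uniformly in $|z|\ge1$, in $k,l\in I$, and in
the admissible laws,
\[
\E\big[W\chi(a_l)p(d_l)\big]-\E p(\zeta)\,\E\big[W\chi(a_l)\big]
=o\big(\E W+n^{-5}\big).
\]
\end{lemma}

\begin{proof}
Let $F=W\chi(a_l)p(d_l)$. Since $W\le(1+|d_l|)^s|R_{lk}|^s$, Lemma
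\ref{L:apriori} shows that $F$ is bounded in $L^q$ for some $q>1$. An
event is called \emph{negligible} if its probability is $O(n^{-\beta})$
for every $\beta$.

\medskip

\emph{Step 1: integration by parts.} Let $\xi=Y+\sigma G_0$ be
admissible. Put $\tau=\sigma/\sqrt2$ and write $\xi=Y'+\tau G$, where
$Y'=Y+\tau G'$ and $G,G'$ are independent standard normals. For a test
function $f$, let $f_\sigma(y)=\E f(y+\sigma G)$. Then
\[
\E[\xi f(\xi)-f'(\xi)]=\E\big[Yf_\sigma(Y)-(1-\sigma^2)f_\sigma'(Y)\big].
\]
By the three moment conditions, the right side vanishes when $f_\sigma$
is replaced by a quadratic polynomial. By Taylor's formula it therefore
equals $\int f_\sigma'''\,d\mathsf m$, for a signed measure $\mathsf m$
on $[-B,B]$ of total variation at most $C(B)$.

Let $\phi_\tau$ be the density of $\tau G$. We have
$f_\sigma'''=\phi_\tau*f_\tau'''$ and
$f_\tau'''(y)=\tau^{-3}\E[(G^3-3G)f(y+\tau G)]$. It follows that
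\begin{equation}\label{E:ibp}
\E[\xi f(\xi)-f'(\xi)]=\E\big[h(Y')(G^3-3G)f(\xi)\big],
\end{equation}
where
\[
h(y)=\frac{\tau^{-3}(\phi_\tau*\mathsf m)(y)}{\E\phi_\tau(y-Y)},
\qquad |h(y)|\le Ce^{C|y|}.
\]
In particular all moments of $h(Y')$ are bounded. If $\varrho$ is the
density of $\xi$, then \eqref{E:ibp} says that
$\xi+\varrho'(\xi)/\varrho(\xi)=\E[h(Y')(G^3-3G)\mid\xi]$.

Now list the $2N$ real variables which enter $D$ as a vector
$\xi=Y'+\tau G\in\R^{2N}$. The map $\xi\mapsto\sqrt2\,(d_m)_{m\in I}$ is
an isometry onto $\C^I$. Each real coordinate of $\sqrt2\,d_l$ has the
form $b\cdot\xi$, with $\|b\|_2=1$ and $\|b\|_\infty\le N^{-1/2}$. Along
lines parallel to $b$ the factor $W\chi(a_l)$ is constant, so $F$ is a
polynomial. Integrating by parts along these lines gives
\[
\E\big[(b\cdot\xi)F-\partial_bF\big]=\E[ZF],\qquad
Z=\sum_jb_jh_j(Y_j')(G_j^3-3G_j).
\]
The polynomials $(b\cdot\xi)p-\partial_bp$, for the two choices of $b$,
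have mean zero under the law of $\zeta$. Together with the constants
they span all polynomials. So it suffices to show, for every $p$, that
\begin{equation}\label{E:goal}
\E[ZF]=o(\E W+n^{-5}).
\end{equation}

\emph{Step 2: approximation on rectangles.} Split $I$ into
$K=\lceil n^{1/100}\rceil$ intervals $\Lambda_\nu$, each of length at
most $2N/K$. We will partition the range of each
$(d_m)_{m\in\Lambda_\nu}$ into at most $\exp(C\log^5n)$ sets. Products of
these sets over $\nu$ are called \emph{cells}. We will also find a
function $\tilde F$, constant on cells, such that
\begin{equation}\label{E:approx}
|\tilde F|\le n^C,\qquad \|F-\tilde F\|_{L^{q_1}}\le n^{-10}
\end{equation}
for a fixed $q_1\in(1,q)$ and all large $n$.

Let $\tilde P$ be the block diagonal part of $P$ with respect to the
intervals, and let $\Delta=P-\tilde P$. Let $\eta=n^{-\beta_3}$, where
the constants $\beta_1\ll\beta_2\ll\beta_3$ are chosen below. With
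$\omega=e^{2\pi i/N}$, formula \eqref{E:P} writes the block of $P$ with
$m\notin\Lambda_\nu$ and $m'\in\Lambda_\nu$ as a sum of two diagonal
rescalings of the Cauchy matrix $[N^{-1}(\omega^m-\omega^{m'})^{-1}]$.
Split $\Lambda_\nu$ into $O(\log n)$ pieces whose images on the circle
have diameter at most half their distance to the image of
$I\setminus\Lambda_\nu$. On each piece, expand the Cauchy kernel in a
geometric series. This approximates the block to within $\eta/K$ in norm
by a matrix of rank $O(\log^2n)$. Hence there is a deterministic block
diagonal orthogonal projection $Q$, with blocks of rank $O(\log^2n)$,
such that
\[
\|\Delta(1-Q)\|=\|(1-Q)\Delta\|\le\eta .
\]
We may arrange that the range of $Q$ contains $e_l$, $Pe_k$, and $Pe_l$.

Let $\Gamma=(z-\tilde PD)^{-1}$. Call $d$ \emph{regular} if $\|D\|\le n$
and both $\Gamma$ and $(z-PD)^{-1}$ have norm at most $n^{\beta_2}$. We
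have $(z-PD)^{-1}=z^{-1}(1+RD)$, and similarly for $\Gamma$. So by Lemma
\ref{L:apriori}, $d$ is regular except with probability
$O(n^{3-\beta_2})$.

The $\nu$th blocks of $Q\Gamma Q$ and $QD\Gamma Q$ depend only on
$(d_m)_{m\in\Lambda_\nu}$. In a fixed orthonormal basis of the range of
$Q$ adapted to the blocks, they have $O(\log^4n)$ entries. Define the
$\nu$th partition by rounding these entries, and also $d_l$ if
$l\in\Lambda_\nu$, to precision $\eta/n$. One further set contains all
values for which the $\nu$th block of $D$ or $\Gamma$ violates the bounds
above. The number of sets is at most $\exp(C\log^5n)$.

Let $d$ and $d'$ be regular points of the same cell, and write $\approx$
for equality up to an error of norm $O(\eta n^{C\beta_2})$. Let $x=Re_k$
and $y=Pe_k+\Delta Dx$, so that $x=\Gamma y$ and $y\approx Qy$. Then
\[
(z-PD')\Gamma'y=y-\Delta D'\Gamma'y
=Pe_k+\Delta(D\Gamma-D'\Gamma')y\approx Pe_k .
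\]
Thus $R'e_k\approx\Gamma'y$. Since $Qe_l=e_l$,
\[
R'_{lk}\approx e_l^\T\Gamma'y\approx e_l^\T\Gamma y=R_{lk}.
\]
In the same way $R'_{ll}\approx R_{ll}$.

Let $F_1$ be $F$ with $W$ replaced by $W\wedge n^{\beta_1}$. For
$\beta_1$ large, $\|F-F_1\|_{L^{q_1}}\le n^{-11}$. The denominator in the
second formula for $W$ in \eqref{E:W} is at least $(1+|d_l|)^{-s}$, and
$a_l=(1+d_lR_{ll})/R_{ll}$. So at regular points $F_1$ is a Lipschitz
function of $(d_l,R_{lk},R_{ll})$, with constant at most $n^{C\beta_2}$.
On each cell let $\tilde F$ be the value of $F_1$ at one regular point,
or $0$ if there is none. Then $|\tilde F|\le n^{\beta_1+C}$. Choose
$\beta_2$ so that irregular points contribute at most $n^{-11}$ to
$\|F_1-\tilde F\|_{L^{q_1}}$. Then choose $\beta_3$ so that
$|F_1-\tilde F|\le n^{-11}$ at regular points. This proves
\eqref{E:approx}.

Every fixed $L^r$ norm of $Z$ is $O(n)$. Hence
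$\E[ZF]=\E[Z\tilde F]+O(n^{-9})$, and negligible events may be discarded
when estimating $\E[Z\tilde F]$. Let $\eps=1/2000$. Since
$|\chi(a_l)p(d_l)|\le n^\eps$ outside a negligible event,
\begin{equation}\label{E:mass}
\E|\tilde F|\le n^\eps\,\E W+O(n^{-10}).
\end{equation}

\emph{Step 3: the estimate on a cell.} Outside a negligible event,
$\max_j|h_j(Y_j')|\le n^\eps$. Condition on such a value of $Y'$. The
coefficients $c_j=b_jh_j(Y_j')$ then satisfy $\|c\|_2\le n^\eps$ and
$\|c\|_\infty\le n^{\eps-1/2}$.

Let $\Pi_\nu$ be the orthogonal projection of $\R^{2N}$ which corresponds
to the frequencies in $\Lambda_\nu$. All its diagonal entries equal
$\delta_\nu=|\Lambda_\nu|/N\le2/K$. The vectors $G^\nu=\Pi_\nu G$ are
independent, and each cell is an intersection $\bigcap_\nu\mathcal A_\nu$
in which $\mathcal A_\nu$ depends only on $G^\nu$. Define the Hermite
polynomials
\[
V^\nu_{1,j}=G^\nu_j,\qquad V^\nu_{2,j}=(G^\nu_j)^2-\delta_\nu,\qquad
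V^\nu_{3,j}=(G^\nu_j)^3-3\delta_\nu G^\nu_j .
\]
The covariance matrix of $(V^\nu_{\ell,j})_j$ is $\ell!$ times the
$\ell$th Hadamard power of $\Pi_\nu$. By the Schur product theorem, for
every $y\in\R^{2N}$,
\begin{equation}\label{E:Schur}
\E\Big(\sum_jy_jV^\nu_{\ell,j}\Big)^2
\le\ell!\,\delta_\nu^{\ell-1}\|y\|_2^2 .
\end{equation}
Expanding $G_j=\sum_\nu G_j^\nu$ gives $Z=Z_1+Z_2$, where
\begin{align*}
Z_1&=\sum_jc_j\sum_\nu V^\nu_{3,j},\\
Z_2&=\sum_jc_j\Big(3\sum_{\nu\ne\nu'}V^\nu_{2,j}V^{\nu'}_{1,j}
+\sum_{\nu,\nu',\nu''\text{ distinct}}
V^\nu_{1,j}V^{\nu'}_{1,j}V^{\nu''}_{1,j}\Big).
\end{align*}

By \eqref{E:Schur} and independence, $\E Z_1^2\le24n^{2\eps}/K$. So by
Proposition \ref{P:hyper}, $|Z_1|\le n^{2\eps}K^{-1/2}$ outside a
negligible event.

For $Z_2$, let $S=K\log^6n$. There are at most $\exp(CK\log^5n)$ cells,
so the union of those with probability less than $e^{-S}$ is negligible.
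Let $\mathcal A=\bigcap_\nu\mathcal A_\nu$ be any other cell. H\"older's
inequality with exponent $S$, Proposition \ref{P:hyper}, and
\eqref{E:Schur} give
\[
\Big|\E\Big[\sum_jy_jV^\nu_{\ell,j}\,\Big|\,\mathcal A_\nu\Big]\Big|
\le CS^{\ell/2}\|y\|_2 .
\]
By duality, the vector $(\E[V^\nu_{\ell,j}\mid\mathcal A_\nu])_j$ has
Euclidean norm at most $CS^{\ell/2}$. The $G^\nu$ remain independent
given $\mathcal A$, so the Cauchy--Schwarz inequality yields
\[
\big|\E[Z_2\mid\mathcal A]\big|\le C\|c\|_\infty K^3S^{3/2}\le n^{-1/3}.
\]
Since $\tilde F$ is constant on cells, averaging over $Y'$ gives
\[
|\E[Z\tilde F]|\le\big(n^{2\eps}K^{-1/2}+n^{-1/3}\big)\E|\tilde F|
+O(n^{-10}).
\]
Together with \eqref{E:mass} and $n^{3\eps}K^{-1/2}\to0$, this proves
\eqref{E:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:decouple} in general]
For $j=0,1$ let
\[
u_j(a,\mu)=\E\big[|\mu+\sigma\zeta|^{js}\,\Theta(a,\mu+\sigma\zeta)^s\big].
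\]
By \eqref{E:Theta} and $s<2$, these functions are continuous on
$(\C\cup\{\infty\})\times\C$, and are bounded by $C(1+|\mu|)^4$. Since
$\zeta_l$ is independent of $(W,a_l,\mu_l)$,
\[
\E|R_{lk}|^s=\E[Wu_0(a_l,\mu_l)],\qquad
\E|d_lR_{lk}|^s=\E[Wu_1(a_l,\mu_l)].
\]

Suppose that the proposition fails along a sequence $n\to\infty$, with
$z$, $k$, $l$, and the laws allowed to vary. Let $\mathsf m_n$ be the
distribution of $(a_l,\mu_l)$ under the subprobability measure with
density $W/(\E W+n^{-5})$. The map
$p\mapsto\E p(\,\cdot+\sigma\zeta)$ is a bijection on polynomials. So
Lemma \ref{L:Stein} says that for every $\chi$ and $p$,
\[
\int\chi(a)p(\mu)\,d\mathsf m_n
-\E p\big(\sqrt{1-\sigma^2}\,\zeta\big)\int\chi(a)\,d\mathsf m_n\to0 .
\]
Gaussian laws are determined by their moments. Along a subsequence,
therefore, $\mathsf m_n$ converges to a product measure in which $\mu$ is
distributed as $\sqrt{1-\sigma^2}\,\zeta$, and all powers of $|\mu|$ are
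uniformly integrable.

Averaging $u_1$ over this law of $\mu$ gives at most $c_2$, and averaging
$u_0$ gives at least $c_1$. Since $C_2^s=(c_2+1)/c_1$,
\[
\limsup\int\big(u_1+1-C_2^su_0\big)\,d\mathsf m_n\le0 .
\]
The integral is thus at most $1$ for large $n$ in the subsequence. This
means that
\[
\E|d_lR_{lk}|^s+\E W-C_2^s\,\E|R_{lk}|^s\le\E W+n^{-5},
\]
which is a contradiction.
\end{proof}

\bigskip
\section{Extensions and additional remarks}\label{S:remarks}

\subsection{Other random matrix ensembles}
In the Gaussian case, the proof of Theorem \ref{T:local} uses only that
$P$ is a real symmetric projection with nonzero diagonal which satisfies
Proposition \ref{P:Riesz}. It therefore applies to multilevel Toeplitz
matrices $[X_{j-k}]$, indexed by $j,k\in\{1,\dotsc,n\}^m$, with
independent complex Gaussian entries. One replaces $P$ by
$P^{\otimes m}$, the weight by $\prod_i\br{k_i-l_i}^\gamma$, and
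$\sqrt n$ by $n^{m/2}$. The radius then depends on $m$ as well.

The argument does not apply to Hermitian Toeplitz matrices. There the
$d_m$ are real, and $\E|a-d_m|^{-s}$ is infinite for real $a$ and
$s\ge1$, while Proposition \ref{P:Riesz} requires $s>1$. This is
consistent with the intermediate behavior reported in
\cite{Bogomolny,BG}.

\subsection{Weaker hypotheses}
The Gaussian component provides the conditional density used in Lemma
\ref{L:apriori} and \eqref{E:KR}, and the independence of the intervals
in Lemma \ref{L:Stein}. Since $r_0$ and $\rho$ do not depend on $\sigma$,
it is natural to expect that this component is unnecessary, but we have
not proved so. The vanishing of third moments is used in Step 3, where it
produces the factor $\delta_\nu^2$ in the variance of $Z_1$.

For real entries $d_{-m}=\overline{d_m}$, so the resolvent is no longer a
M\"obius function of one independent complex variable. A substitute for
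Proposition \ref{P:decouple} would be needed in that case.

\subsection{The inner disc}
The hypothesis $|z|\ge r_*$ serves to absorb the term $C_1C_2m$ in the
proof of Proposition \ref{P:FM}. It plays the role of the large disorder
condition in \cite{AM}, and we have not tried to optimize it. We do not
know whether localization persists for all $z\ne0$, or whether there is a
mobility edge on a circle of positive radius.

\end{document}
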